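\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Asu}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\RCD}{\mathrm{RCD}^\ast}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\bo}{\bar\omega}
\newcommand{\hO}{\widehat\Omega}

\title[Sharp Estimate and Optimal Pinching]{Sharp Lichnerowicz-Obata Estimate and Optimal Pinching for Almost Parallel Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
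\begin{document}
\begin{abstract}
We find the asymptotically best constant in Aino's first eigenvalue estimate for closed $n$-manifolds with positive Ricci curvature and an almost parallel $p$-form, for all $n\geq5$ and $2\leq p\leq n/2$. We also solve the pinching problem in the remaining degree $p=n/2$. For $n\geq6$, pinching $n-1$ eigenvalues forces Gromov-Hausdorff closeness to a product $S^p\times X$. For $n=4$, pinching five eigenvalues forces closeness to $S^2\times S^2$ or $\CP^2$. Both numbers are optimal, and neither orientability nor a volume bound is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the low eigenvalues of closed manifolds that have positive Ricci curvature and carry an almost parallel differential form. We make the known eigenvalue estimate sharp, and we treat its almost equality case for forms of middle degree.

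Manifolds are connected, $S^n$ is the unit sphere, and $\lambda_k(g)$ is the $k$-th positive eigenvalue of $\Delta=-\tr\nabla^2$. If $\Ric\geq(n-1)g$ on a closed $n$-manifold, then $\lambda_1(g)\geq n$, with equality only for $S^n$, by the theorems of Lichnerowicz and Obata. Petersen \cite{Pe}, Aubry \cite{Au} and Honda \cite{Ho} proved stability: if $\lambda_n(g)$ is near $n$, then the manifold is Gromov-Hausdorff close to $S^n$. A parallel form raises the lower bound.

\begin{Thm}[\cite{Gr}]
If a closed $n$-manifold with $\Ric\geq(n-p-1)g$ has a nonzero parallel $p$-form, $2\leq p\leq n/2$, then $\lambda_1(g)\geq n-p$.
\end{Thm}

Aino replaced the parallel form by the smallness of
$$\lambda_1(\Delta_{C,p})=\inf\left\{\|\nabla\omega\|_2^2/\|\omega\|_2^2:\ \omega\neq0\text{ is a $p$-form}\right\}.$$

\begin{Thm}[\cite{Ai1}]\label{aino}
Let $(M,g)$ be a closed $n$-manifold with $\Ric\geq(n-p-1)g$, where $2\leq p\leq n/2$.
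\begin{itemize}
\item[(i)] We have $\lambda_1(g)\geq n-p-C(n,p)\lambda_1(\Delta_{C,p})^{1/2}$.
\item[(ii)] Let $p<n/2$. If $\lambda_{n-p+1}(g)\leq n-p+\delta$ and $\lambda_1(\Delta_{C,p})\leq\delta$ with $\delta=\delta(n,p,\epsilon)$, then $d_{GH}(M,S^{n-p}\times X)\leq\epsilon$ for a compact metric space $X$. For orientable $M$, the index $n-p+1$ may be replaced by $n-p$.
\end{itemize}
\end{Thm}

In \cite{Ai2}, again for $p<n/2$, Aino showed that $X$ can be taken to be an $\RCD(n-p-1,p)$ space, and he characterized closeness to a product of two spheres. The optimal constant in (i) is left open in \cite{Ai1}. Our first result determines it in the limit $\lambda_1(\Delta_{C,p})\to0$.

\begin{Main}\label{M1}
Let $n\geq5$ and $2\leq p\leq n/2$, and put
$$C_\ast=\frac{2}{n-p-1}\sqrt{\frac{p(n-p)(n-p+1)}{n-p+3}}.$$
For every $\epsilon>0$ there is $\delta(n,p,\epsilon)>0$ such that each closed $n$-manifold with $\Ric\geq(n-p-1)g$ and $\lambda_1(\Delta_{C,p})\leq\delta$ satisfies
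$$\lambda_1(g)\geq n-p-(C_\ast+\epsilon)\lambda_1(\Delta_{C,p})^{1/2}.$$
This is false for any constant smaller than $C_\ast$. In particular, the exponent $1/2$ is optimal.
\end{Main}

We now turn to $p=n/2$. Here the eigenfunctions may come from two different factors, and the factors may be interchanged along loops. We prove the following.

\begin{Main}\label{M2}
Let $n=2p\geq6$. For every $\epsilon>0$ there is $\delta(n,\epsilon)>0$ such that each closed $n$-manifold with
$$\Ric\geq(p-1)g,\qquad\lambda_{n-1}(g)\leq p+\delta,\qquad\lambda_1(\Delta_{C,p})\leq\delta$$
satisfies $d_{GH}(M,S^p\times X)\leq\epsilon$ for a compact $\RCD(p-1,p)$ space $X$. If also $\lambda_{n+1}(g)\leq p+\delta$, then $M$ is $\epsilon$-close and diffeomorphic to $S^p\times S^p$. Neither $n-1$ nor $n+1$ can be lowered.
\end{Main}

In dimension four a second model appears. We normalize the Fubini-Study metric of $\CP^2$ by $\Ric=g$.

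\begin{Main}\label{M3}
For every $\epsilon>0$ there is $\delta(\epsilon)>0$ such that each closed $4$-manifold with
$$\Ric\geq g,\qquad\lambda_5(g)\leq2+\delta,\qquad\lambda_1(\Delta_{C,2})\leq\delta$$
is $\epsilon$-close and diffeomorphic to $S^2\times S^2$ or to $\CP^2$. With $\lambda_4$ in place of $\lambda_5$, the manifold need not be close to $\CP^2$ or to any product $S^2\times X$.
\end{Main}

\begin{Rem}
The table gives the least $k$ for which pinching $\lambda_k(g)$ and $\lambda_1(\Delta_{C,p})$ forces closeness to some $S^{n-p}\times X$, or to $\CP^2$ when $n=4$. Sufficiency in the first two rows is Theorem \ref{aino}.
$$\begin{array}{l|c|c}
&M\text{ orientable}&M\text{ arbitrary}\\\hline
2=p<n/2&n-2&n-2\text{ or }n-1\\
3\leq p<n/2&n-p&n-p+1\\
3\leq p=n/2&n-1&n-1\\
2=p=n/2&5&5
\end{array}$$
We do not decide the one ambiguous entry, and we do not find the best constant of Theorem \ref{aino} (i) for $n=4$. Our proofs use compactness, so, unlike \cite{Ai1}, they give no rate for $\delta$.
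\end{Rem}

For K\"ahler manifolds of complex dimension $d$, Chu, Wang and Zhang \cite{CWZ} characterized $\CP^d$ by $d^2+3$ eigenvalues, and H.~Wang \cite{Wa} proved the corresponding almost rigidity. For $d=2$ this requires seven eigenvalues and an exactly parallel form. The proof of Main Theorem \ref{M3} follows the scheme of \cite{Wa}: the eigenfunctions form a Lie algebra, commuting gradients are independent, and the algebra acts on the limit space. Lemmas \ref{killing} and \ref{indep} are counterparts of results there, proved here without a complex structure. The brackets of subsection 4.2 develop the observation of \cite[Section 4.8]{Ai1} that an almost parallel form evaluated on gradients gives a new almost eigenfunction. The parity argument of subsection 4.4 is related to the exclusion of $\R^{n-3}\times C(\R P^2)$ as a non-collapsed limit in \cite{BPS}, but it must also cover collapsing sequences.

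Section 2 collects the tools on convergence. In section 3 we put the form and the Hessians into normal form and prove Main Theorem \ref{M1}. In section 4 we prove Main Theorem \ref{M2} (subsections 4.1--4.4) and Main Theorem \ref{M3} (subsection 4.5), and we show that the indices are optimal (subsection 4.6).

\section{Preliminaries}
\subsection{Basic Facts on Convergence}
Put $m=n-p$. Integrals and norms refer to the volume measure $\mf$ normalized to total mass one.

\begin{Asu}\label{asu}
$(M_i,g_i)$ is a sequence of closed $n$-manifolds with $\Ric\geq(m-1)g_i$ and $\lambda_1(g_i)\to m$.
\end{Asu}

We usually drop the index $i$, and we pass to subsequences without comment. Constants $C$ do not depend on $i$. We use the following known facts.

\smallskip\noindent
(F1) Volume doubling and the local and global Poincar\'e inequalities in $L^1$ and $L^2$ hold uniformly. Normalized eigenfunctions, their gradients, and normalized eigenforms of $\nabla^\ast\nabla$ are uniformly bounded if the eigenvalues are bounded \cite[Lemma 3.7]{Ai1}.

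\smallskip\noindent
(F2) The $M_i$ converge to a compact $\RCD(m-1,n)$ space $(Z,d,\mf)$. The eigenvalues converge. Orthonormal eigenbases can be chosen to converge uniformly, and then the inner products of their gradients converge in $L^2$ \cite{CC3,Ho1}. Let $\A$ be the span of the eigenfunctions of $Z$, and let $E\subset\A$ be the eigenspace of the first positive eigenvalue $m$. We denote $\phi\in\A$ and the corresponding combination of eigenfunctions of $M_i$ by the same letter.

\smallskip\noindent
(F3) The heat kernel $p_t$ of $Z$ has a uniformly convergent eigenfunction expansion, $\A$ is dense in $C(Z)$, and $-4t\log p_t\to d^2$ as $t\to0$ \cite{AHPT,JLZ}.

\smallskip\noindent
(F4) Let $Y$ be a pointed limit of $n$-manifolds $N_i$ with a uniform lower Ricci bound. Its Hausdorff dimension is at most $n$. If it exceeds $n-1$, then no tangent cone is a half-space, and all points outside a set of dimension at most $n-2$ have neighborhoods homeomorphic to $\R^n$. Suppose that an open set $W\subset Y$ is a smooth Riemannian $n$-manifold, and let $W'\Subset W$ be open. Then there are open embeddings $W'\to N_i$ converging to the identity, whose images eventually contain the points converging to any given compact subset of $W'$. If $W=Y$ is compact, then $N_i$ is eventually diffeomorphic to $Y$. See \cite[Sections 3, 6 and Appendix 1]{CC1} and \cite[Section 3]{KM}.

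\smallskip\noindent
(F5) The quotient of an $\RCD(K,N)$ space by a compact Lie group of measure preserving isometries is $\RCD(K,N)$, and its Sobolev functions are the invariant ones \cite{GKMS}. If the group is transitive, the space is a smooth Riemannian manifold \cite{HN}. An $\RCD(0,1)$ space is a point or a one-manifold, possibly with boundary \cite{KL}.

\smallskip\noindent
(F6) Let $X$ be $\RCD(m-1,m)$, and let $l\geq1$ be the multiplicity of its eigenvalue $m$. If $l\geq m$, then $X$ is $S^m$ or the hemisphere $S^m_+$. If $l<m$, then $X$ is the spherical join $S^{l-1}\ast Y$ for an $\RCD(m-l-1,m-l)$ space $Y$, possibly a point. In that case the eigenfunctions are the coordinates of the natural map from the join onto the closed unit ball $\bar B^l$ \cite[Theorem 1.4]{Ke}.

\subsection{Tame Sequences}
A sequence $Y$ of Lipschitz tensor fields is \emph{tame} if $\|Y\|_\infty+\|\nabla Y\|_2$ is bounded. Contractions of products of tame fields are tame. We write $Y\approx Y'$ if $\|Y-Y'\|_2\to0$, and we put $H_\phi=\nabla^2\phi$. A sequence of sets is \emph{negligible} if the integral of $1+|H_\phi|^2$ over it tends to $0$ for every $\phi\in\A$.

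\begin{Lem}\label{cacc}
For $\phi\in\A$ and every Lipschitz function $\chi$,
$$\int\chi^2\left(|H_\phi|^2+\Ric(\nabla\phi,\nabla\phi)\right)\leq C\|\chi\|_{W^{1,2}}^2.$$
In particular, $\nabla\phi$ is tame. If $\chi\to0$ in $W^{1,2}$, then $\{|\chi|>\epsilon\}$ is negligible for each $\epsilon>0$.
\end{Lem}
\begin{proof}
By the Bochner formula, the left side equals
$$\int\chi^2\langle\nabla\Delta\phi,\nabla\phi\rangle-2\int\chi H_\phi(\nabla\phi,\nabla\chi).$$
Apply (F1) and Young's inequality.
\end{proof}

\begin{Lem}\label{weak}
Let $u$ be a tame function with $\int\langle\nabla u,\nabla\psi\rangle=m\int u\psi+o(1)$ for every tame $\psi$. Then $u-f\to0$ in $W^{1,2}$ for some $f\in E$.
\end{Lem}
\begin{proof}
Taking $\psi=1$ shows that $\int u\to0$. Subtract from $u$ its mean and its projection to $E$. The remainder $v$ is tame and satisfies $\|\nabla v\|_2^2=m\|v\|_2^2+o(1)$. The spectral gap above $m$ gives $v\to0$ in $W^{1,2}$.
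\end{proof}

\begin{Lem}\label{killing}
Let $K$ be a tame vector field with $\nabla^{\rm sym}K\approx0$. Then there is a skew-symmetric operator $D_K$ on $\A$, preserving each eigenspace, with $K\phi\approx D_K\phi$. Each $e^{tD_K}$ is composition with a measure preserving isometry of $Z$. If $K,K',K''$ are such fields and $[K,K']\approx K''$, then $[D_K,D_{K'}]=D_{K''}$.
\end{Lem}
\begin{proof}
We have $\Div K\approx0$, so $\int K(\phi\psi)\to0$ for $\phi,\psi\in\A$. Moreover,
$$\int(K\phi)\Delta\psi+(K\psi)\Delta\phi=\int2\nabla^{\rm sym}K(\nabla\phi,\nabla\psi)-\langle\nabla\phi,\nabla\psi\rangle\Div K\to0.$$
Hence $\int\psi K\phi\to0$ if $\phi,\psi$ lie in different eigenspaces. Since $K\phi$ is tame, the tails of its eigenfunction expansion are uniformly small in $L^2$. A diagonal subsequence therefore defines $D_K$. The last assertion follows from
$$\int\psi[K,K']\phi=\int(K'\psi)(K\phi)-(K\psi)(K'\phi)+o(1).$$

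The operator $U=e^{tD_K}$ is orthogonal and commutes with $\Delta$. It preserves $\int\phi\psi\chi$ for $\phi,\psi,\chi\in\A$, because $\int K(\phi\psi\chi)\to0$. Thus $U(\phi\psi)=U\phi\,U\psi$ in $L^2(Z)$. Multiplication by $U\phi$ is then conjugate to multiplication by $\phi$, so $\|U\phi\|_\infty=\|\phi\|_\infty$. By (F3), $U$ extends to an algebra automorphism of $C(Z)$, which is induced by a homeomorphism. This homeomorphism preserves $\mf$ and $p_t$, and hence $d$.
\end{proof}

A finite dimensional Lie algebra of such operators can be integrated on each eigenspace. By (F3), this gives a continuous action of its simply connected group on $Z$.

\subsection{Free Involutions}
\begin{Lem}\label{free}
In the setting of {\rm(F4)}, let $\tau_i$ be isometric involutions of $N_i$ without fixed points, converging to $\tau\colon Y\to Y$. Then $\tau$ fixes no point of $W$.
\end{Lem}
\begin{proof}
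Suppose that $\tau y=y\in W$, and let $y_i\to y$. For small $\epsilon$, put $A_j=B_{4^j\epsilon}(y_i)\cup B_{4^j\epsilon}(\tau_iy_i)$ for $0\leq j\leq n+1$. These sets are $\tau_i$-invariant. By (F4), $A_j$ is contractible in $A_{j+1}$ for large $i$. So a map $S^j\to A_j$ that is equivariant for the antipodal map extends to an equivariant map $S^{j+1}\to A_{j+1}$. We obtain a map $\R P^{n+1}\to N_i/\tau_i$ that pulls back the class $w\in H^1(N_i/\tau_i;\mathbb{Z}_2)$ of the double cover to the generator. This contradicts $w^{n+1}=0$.
\end{proof}

\section{Almost Parallel $p$-form}
From now on we add the following to Assumption \ref{asu}.

\begin{Asu}\label{asu2}
$M$ is oriented, and $\omega$ is a $p$-form with $\|\omega\|_2=1$ and $\nabla^\ast\nabla\omega=\mu\omega$, where $\mu\to0$. If $n=4$, then $\omega$ is self-dual.
\end{Asu}

We prove the main theorems by contradiction. By Theorem \ref{aino} (i), a sequence of counterexamples satisfies both assumptions, after passing to the orientation covers if necessary. For $n=4$ we also choose the orientation suitably and take the self-dual part of the eigenform.

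\subsection{Normal Form}
Push $\mf$ forward by $\omega$ to the orbit space $\bigwedge^p\R^n/O(n)$. By (F1), these measures converge to a measure for which every Lipschitz function has variance zero. The limit is therefore concentrated on the orbit of one unit form $\omega_0$. Let $\rho(x)$ be the distance from $\omega(x)$ to the copy of this orbit in $\bigwedge^pT_x^\ast M$. Then $|\nabla\rho|\leq|\nabla\omega|$ and $\rho\to0$ in $W^{1,2}$.

Fix a small $\rho_0>0$, and put $\Omega=\{\rho<3\rho_0\}$. On $\Omega$, the nearest point $\bo$ of the orbit is a smooth form, and
\begin{equation}\label{proj}
|\nabla\bo|\leq(1+C(\omega_0)\rho_0)|\nabla\omega|.
\end{equation}
Let $0\leq\eta\leq1$ be a smooth function of $\rho$ that equals $1$ for $\rho\leq\rho_0$ and $0$ for $\rho\geq2\rho_0$. The function $\chi=(2\rho/\rho_0-1)_+$ vanishes on more than half of $M$, so $\|\chi\|^2_{W^{1,2}}\leq C\mu$. By Lemma \ref{cacc}, for $\phi\in\A$,
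\begin{equation}\label{bad}
\|\nabla\eta\|_2^2+\int_{\{\rho\geq\rho_0\}}\left(1+|H_\phi|^2+\Ric(\nabla\phi,\nabla\phi)\right)\leq C\mu.
\end{equation}
We multiply fields defined over $\Omega$ by $\eta$ before integrating by parts or applying a Poincar\'e inequality. By \eqref{bad} this causes errors $o(1)$, and we omit $\eta$ when that accuracy suffices.

Let $\Hs(\bo)$ be the space of symmetric endomorphisms $H$ for which the tensors $\bo(H\cdot,\cdot,\ldots)$ and $(\ast\bo)(H\cdot,\cdot,\ldots)$ are alternating. If $p<m$, we also require the first tensor to vanish.

\begin{Lem}\label{hess}
For $f\in E$ we have $\int(\Ric-(m-1)g)(\nabla f,\nabla f)\to0$, and the distance from $H_f$ to $\Hs(\bo)$ tends to $0$ in $L^2(\Omega)$.
\end{Lem}
\begin{proof}
For a form $\zeta$, let $T(\zeta)$ be the component of $\nabla\zeta$ orthogonal to those given by $d\zeta$ and $d^\ast\zeta$. Aino's version of Grosjean's formula \cite[Lemma 3.6 (viii)]{Ai1} states that
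\begin{multline*}
\int\Ric(\nabla f,\nabla f)|\omega|^2+\|T(\iota(\nabla f)\omega)\|_2^2+\|T(\iota(\nabla f){\ast\omega})\|_2^2+\Big(\frac1p-\frac1m\Big)\|d\iota(\nabla f)\omega\|_2^2\\
\leq\frac{m-1}{m}\int\langle\nabla\Delta f,\nabla f\rangle|\omega|^2+C\mu^{1/2}.
\end{multline*}
The right side is $(m-1)\int|\nabla f|^2|\omega|^2+o(1)$. With \eqref{bad}, this proves the first assertion and shows that the other three terms on the left tend to $0$. By Lemma \ref{cacc}, $\rho H_f\approx0$. Hence $\nabla(\iota(\nabla f)\omega)\approx\bo(H_f\cdot,\cdot,\ldots)$ on $\Omega$. The latter tensor is trace free, since $H_f$ is symmetric. The same holds for $\ast\omega$. So the linear equations defining $\Hs(\bo)$ hold for $H_f$ up to errors $\approx0$.
\end{proof}

\emph{The case $n=4$.} Define $J$ by $g(J\cdot,\cdot)=\sqrt2\eta\bo$. Where $\eta=1$, it is an orthogonal complex structure, and $\Hs(\bo)$ consists of the symmetric endomorphisms commuting with $J$. Thus $\nabla J\approx0$ and $[H_f,J]\approx0$ for $f\in E$.

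\emph{The case $n\geq5$.} For $f\in E$ with $\|f\|_2=1$, the Bochner formula and Lemma \ref{hess} give $\|H_f\|_2^2\to m>m^2/n$. So $\Hs(\omega_0)$ contains a non-scalar $H$. Write $\omega_0=\sum c_Ie^I$ in an orthonormal eigenbasis of $H$. If $c_I\neq0$, then the eigenvalues are constant on $I$ and constant on its complement. Hence $H$ has exactly two eigenspaces $T^+$ and $T^-$, of dimensions $m$ and $p$, and
$$\omega_0=c_+\nu_++c_-\nu_-,\qquad c_+^2+c_-^2=1.$$
Here $\nu_\pm$ is a unit volume form of $T^\pm$, and $c_+=0$ if $p<m$. The unordered splitting depends only on $\omega_0$. If $c_+c_-=0$, it is given by the kernel of $\omega_0$. Otherwise $T^+\cup T^-$ is the set of $v$ for which $\iota(v)\omega_0$ is decomposable, because $m\geq3$. Thus $\Hs(\omega_0)$ lies in the span of the projections $P^\pm$ to $T^\pm$, and in $\R P^+$ if $p<m$.

Let $\hO\to\Omega$ be the finite covering formed by all choices of the pair $(\nu_+,\nu_-)$ for $\bo$. Integrals over $\hO$ are divided by the number of sheets. When $p=m$, there is a deck transformation interchanging $T^+$ and $T^-$; we call it the \emph{swap}. The forms $\nabla_v\nu_+$ and $\nabla_v\nu_-$ have the different types $(m-1,1)$ and $(1,p-1)$ with respect to the splitting. Therefore
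\begin{equation}\label{nu}
|\nabla_v\nu_+|=|\nabla_v\nu_-|=|\nabla_v\bo|.
\end{equation}
For $f\in E$ put $f^\pm=-\tr(P^\pm H_f)/m$. By Lemma \ref{hess}, on $\hO$,
\begin{equation}\label{H}
H_f\approx-f^+P^+-f^-P^-,\qquad\nabla(P^\pm\nabla f)\approx-f^\pm P^\pm,\qquad f^++f^-\approx f.
\end{equation}
If $p<m$, then $f^-\approx0$.

\begin{Lem}\label{W}
Let $f_1,\ldots,f_r\in E$ and $\sigma=df_1\wedge\cdots\wedge df_r$. Let $Y$ be a tame $r$-form on $M$, or a tame $r$-form with compact support on $\hO$. Suppose that $n\geq5$, or that $n=4$ and $Y=\psi\eta\bo$ for a tame function $\psi$. Then
$$\int\langle\nabla\sigma,\nabla Y\rangle=r\int\langle\sigma,Y\rangle+o(1).$$
\end{Lem}
\begin{proof}
First let $r=1$, with $n$ and the tame $1$-form $Y$ arbitrary. Put $\mathcal{R}=\Ric-(m-1)g\geq0$. Then $\nabla^\ast\nabla df=df-\mathcal{R}(df)+o(1)$. The Bochner formula gives $\int\mathcal{R}(Y,Y)\leq C\|\nabla Y\|_2^2$. So $\int\mathcal{R}(df,Y)\to0$ by Lemma \ref{hess} and the Cauchy-Schwarz inequality.

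For general $r$, apply this to $f_a$ and $Y(\nabla f_1,\ldots,\cdot,\ldots,\nabla f_r)$, with the $a$-th slot left open, and sum over $a$. We obtain the formula up to the integrals of
$$\sum_kY(\ldots,H_{f_a}e_k,\ldots,H_{f_b}e_k,\ldots),\qquad a\neq b.$$
These expressions are linear in $[H_{f_a},H_{f_b}]$. For $n\geq5$ they tend to $0$ in $L^1$ by \eqref{H}. For $n=4$ they do so because $\tr(J[H,H'])=0$ whenever $H$ commutes with $J$.
\end{proof}

\subsection{Eigenvalue Estimate}
Let $n\geq5$, and let $f$ be a first eigenfunction with $\|f\|_2=1$ and eigenvalue $\lambda\leq m$. We may assume $\mu>0$. On $\hO$ put
$$a=f^+,\quad b=f^-,\quad X=P^+\nabla f,\quad Y=P^-\nabla f,\quad s=|X|^2,\quad t=|Y|^2.$$

\begin{Lem}\label{moment}
We have $I:=\int(a^2s+b^2t)\leq m(m+1)/(m+3)+o(1)$.
\end{Lem}
\begin{proof}
Put $I'=\int(a^2t+b^2s)$. All identities in this proof hold up to $o(1)$. By \eqref{H}, $\nabla s\approx-2aX$ and $\nabla t\approx-2bY$. Lemma \ref{W} with $r=1$, tested against $sX+tY$ and against $tX+sY$, gives
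$$\int(s^2+t^2)=(m+2)I,\qquad2\int st=mI'.$$
Integrating $\Div(fsX+ftY)$ gives $\int(s^2+t^2)=(m+2)\int f(as+bt)$. Comparing, we get $\int ab(s+t)=0$. Hence
$$\int f^2|\nabla f|^2=I+I',\quad\int f^4=\frac3m(I+I'),\quad\int|\nabla f|^4=(m+2)I+mI'.$$
The function $u=f^2+|\nabla f|^2$ has mean $m+1$, and $\nabla u\approx2(bX+aY)$. Since $\lambda_1(g)\to m$, the Poincar\'e inequality yields
$$\frac{(m+1)(m+3)}{m}I+\Big(m+2+\frac3m\Big)I'=\int u^2\leq(m+1)^2+\frac4mI'.$$
The terms containing $I'\geq0$ can be discarded.
\end{proof}

\begin{proof}[Proof of the inequality in Main Theorem \ref{M1}]
Put $\Div_\pm V=\tr(P^\pm\nabla V)$, and let
$$\alpha=\Div_-X,\qquad\beta=\Div_+Y,\qquad N=P^+H_fP^-.$$
Then $N\approx0$, $\Div_+X=-ma-\beta$ and $\Div_-Y=-mb-\alpha$. In a local orthonormal frame $\{e_j\}$ of $T^-$ we have $\alpha=-\sum\langle X,\nabla_{e_j}e_j\rangle$. So $\alpha^2\leq ps\sum_j|\nabla_{e_j}\bo|^2$ by \eqref{nu}. There is a similar bound for $\beta$, with the sum taken over a frame of $T^+$. Therefore
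\begin{equation}\label{ab}
|a\alpha+b\beta|\leq(pa^2s+mb^2t)^{1/2}|\nabla\bo|.
\end{equation}

The form $d\iota(X)\nu_+$ has three components:
\begin{itemize}
\item $(\Div_+X)\nu_+$, of type $(m,0)$;
\item one of type $(m-1,1)$, of norm at most $|N|+C|\nabla\omega|$;
\item one of type $(m-2,2)$, of norm at most $C|\nabla\omega|$.
\end{itemize}
The analogous statement holds for $d\iota(Y)\nu_-$. Orient $\hO$ by $\nu_+\wedge\nu_-$. The Stokes theorem and \eqref{bad} give $\int\eta\,d\iota(X)\nu_+\wedge d\iota(Y)\nu_-=O(\mu)$. Hence
$$\int\eta\,(ma+\beta)(mb+\alpha)\leq\int\eta|N|^2+o(\mu^{1/2}).$$
We have $|H_f|^2\geq m(a^2+b^2)+2|N|^2$ and $m(a+b)=\lambda f$. The Bochner formula now gives
\begin{align*}
\lambda^2-(m-1)\lambda&\geq\frac{\lambda^2}{m}-2m\int\eta ab+2\int\eta|N|^2-C\mu\\
&\geq\frac{\lambda^2}{m}+2\int\eta(a\alpha+b\beta)-o(\mu^{1/2}).
\end{align*}
Since either $p=m$ or $b\approx0$, we have $\int(pa^2s+mb^2t)=pI+o(1)$. By \eqref{proj}, \eqref{ab} and Lemma \ref{moment},
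$$\limsup_{i\to\infty}\frac{m-\lambda}{\mu^{1/2}}\leq(1+C(\omega_0)\rho_0)\,C_\ast.$$
As $\rho_0$ is arbitrary, no sequence of counterexamples exists.
\end{proof}

\subsection{Sharpness of the Constant}
For $0<\epsilon<1/4$ and $N>0$, put
$$w(r)=\sin r\,(1+N\sin^2r)^{-\epsilon},\qquad y=\frac{N\sin^2r}{1+N\sin^2r}.$$
Differentiation gives
\begin{equation}\label{w}
\frac{w'}{w}=(1-2\epsilon y)\cot r,\quad-\frac{w''}{w}=1-2\epsilon y+2\epsilon y(3-2y-2\epsilon y)\cot^2r\geq1-2\epsilon.
\end{equation}
Let $m\geq3$. For small $t>0$ take $\epsilon=t^2$ and $s=pt/(2m-2)$. Consider the smooth metric
$$dr^2+A^2g_{S^{m-1}}+B^2g_{S^p},\qquad A=we^{-s\sin^2r},\quad B=n^{-1}e^{t\sin^2r},\quad r\in[0,\pi],$$
on $S^m\times S^p$. All error terms below are uniform in $N$. The Ricci tensor is diagonal. By \eqref{w},
$$-A''/A\geq1+s(2+4\cos2r)-O(t^2),\qquad B''/B=2t\cos2r+O(t^2).$$
So the radial Ricci curvature satisfies
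$$-(m-1)A''/A-pB''/B\geq m-1+pt-O(t^2).$$
With $x=\sin^2r$, concavity gives
$$\frac{1-A'^2}{A^2}\geq\frac{(1+Nx)^{2\epsilon}-1+x}{x}\geq(1+N)^{2\epsilon}.$$
Also $A'B'/(AB)=O(t)$. Hence, for large $N$, the Ricci curvatures along $S^{m-1}$ and $S^p$ are at least $m$.

As $N\to\infty$, the normalized volume density in $r$ tends to a multiple of $(\sin r)^{(m-1)(1-2\epsilon)}e^{pt\sin^2r/2}$. On the round $S^m$, the means of $\cos^2r$ and $\cos^4r$ are $1/(m+1)$ and $3/((m+1)(m+3))$. Test with the function $\cos r$ and with the volume form $\nu$ of the $S^p$ fibers, for which $|\nabla\nu|^2=pt^2\sin^22r$. For $N=N(t)$ large we get
$$\lambda_1(g)\leq m+\frac{mp}{m+3}t+O(t^2),\qquad\lambda_1(\Delta_{C,p})\leq\frac{4mp}{(m+1)(m+3)}t^2+O(t^3).$$
After rescaling so that $\Ric\geq(m-1)g$, the second bound is unchanged, and the first becomes
$$m-\lambda_1(g)\geq\frac{4mp}{(m-1)(m+3)}t-O(t^2).$$
Thus $m-\lambda_1(g)\geq(C_\ast-O(t))\lambda_1(\Delta_{C,p})^{1/2}$, and the left side is positive. This completes the proof of Main Theorem \ref{M1}.

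\section{Pinching}
In subsections 4.1--4.5 we have $p=m$, and Assumptions \ref{asu} and \ref{asu2} hold.

\subsection{Independence of Gradients}
\begin{Lem}\label{indep}
Let $F\subset E$ be a subspace satisfying one of the following.
\begin{itemize}
\item[(A)] $n\geq6$, and $\eta\nu_\pm(\nabla f_1,\ldots,\nabla f_m)\to0$ in $W^{1,2}(\hO)$ for all $f_a\in F$.
\item[(B)] $n=4$, and $\langle J\nabla f,\nabla h\rangle\to0$ in $W^{1,2}$ for all $f,h\in F$.
\end{itemize}
Then $df_1\wedge\cdots\wedge df_k\not\approx0$ for a basis $f_1,\ldots,f_k$ of $F$. Moreover, $\dim F\leq n-2$.
\end{Lem}
\begin{proof}
At each point where $\eta=1$, replace $f\mapsto\nabla f$ by a nearest linear map $v\colon F\to T_xM$ for which the expressions in (A) or (B) vanish exactly. Replace $H_f$ by its projection to $\Hs(\bo)$. We call the result the \emph{model}. By compactness and Lemma \ref{cacc}, for each $\epsilon>0$ the gradients change by at most $\epsilon$ outside a negligible set. So an expression that is continuous in the gradients, and polynomial of degree at most two in the Hessians, changes by $o(1)$ in $L^1$ on passing to the model. In case (A), the orthogonal complement of $v(F)$ contains a unit vector of $T^+$ and one of $T^-$. In case (B), it contains $Jv(F)$. In both cases $\dim v(F)\leq n-2$, so it suffices to prove the first assertion.

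Suppose that it fails. Put $\sigma_r=df_1\wedge\cdots\wedge df_r$, and let $r<k$ be the largest index with $\sigma_r\not\approx0$. Put $h=f_{r+1}$, $H_a=H_{f_a}$, $G=(\langle\nabla f_a,\nabla f_b\rangle)_{a,b\leq r}$ and $u=\det G$. On $\{u>0\}$ write
$$\nabla h=\sum_{j\leq r}a_j\nabla f_j+R,\qquad R\perp\nabla f_1,\ldots,\nabla f_r.$$
Then $|R|=|\sigma_{r+1}|/\sqrt u$. In Steps 1 and 2 we fix $c>0$, and $o(1)$ denotes a term tending to $0$ in $L^1(\{u\geq c\})$.

\emph{Step 1: $\Delta\log u\leq2r+o(1)$.} At a given point, make a constant linear change of $f_1,\ldots,f_r$ so that the vectors $v_a=\nabla f_a$ are orthonormal. The Bochner formula gives $-\frac12\Delta\log u\geq\mathcal{Q}-r-o(1)$, where
$$\mathcal{Q}=\sum_a|H_a|^2-\frac12\sum_{a,b}|H_av_b+H_bv_a|^2.$$
It remains to show that $\mathcal{Q}\geq0$ in the model. In case (B) the vectors $v_b,Jv_b$ are orthonormal and $|H_aJv_b|=|H_av_b|$. So $|H_a|^2\geq2\sum_b|H_av_b|^2$, which suffices. In case (A) the endomorphisms $H_a=x_aP^++y_aP^-$ commute. Let $\Pi$ be the projection to the orthogonal complement of $v_1,\ldots,v_r$. Then
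$$\mathcal{Q}=\sum_a|H_a\Pi|^2-\Big|P^+\sum_ax_av_a\Big|^2-\Big|P^-\sum_ay_av_a\Big|^2.$$
The first term is at least $\sum(x_a^2+y_a^2)$, so $\mathcal{Q}\geq0$.

\emph{Step 2: $\nabla a_j=o(1)$.} Put $N=H_h-\sum a_jH_j$. Differentiating $\langle R,\nabla f_j\rangle=0$ gives
$$\sum_lG_{jl}\nabla a_l=N\nabla f_j+H_jR.$$
Since $H_jR=o(1)$, we must show that $N\nabla f_j=o(1)$.

In case (B), differentiating the hypothesis gives $H_f\nabla f'\approx H_{f'}\nabla f$ for $f,f'\in F$. Hence $N\nabla f_j=H_jR+o(1)=o(1)$.

In case (A), Lemma \ref{W} with $Y=\sigma_{r+1}$ gives $\nabla\sigma_{r+1}\approx0$. We have
$$\nabla_e\sigma_{r+1}=\sigma_r\wedge Ne+(\nabla_e\sigma_r)\wedge R.$$
So $\Pi N=o(1)$. In the model $|N|^2\leq m|\Pi N|^2$, and therefore $N=o(1)$.

\emph{Step 3.} For large $L$ take a smooth $\theta$ with $\theta=0$ on $(-\infty,-3L]$, $\theta=1$ on $[-L,\infty)$ and $0\leq\theta'\leq1/L$. Put $\zeta=\theta(\log u)$. By Step 1,
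$$\int|\nabla\zeta|^2\leq\frac1L\int\langle\nabla\zeta,\nabla\log u\rangle=\frac1L\int\zeta\Delta\log u\leq\frac{2r}{L}+o(1).$$
Since $\sigma_r\not\approx0$, there is $c_0>0$ such that $u\geq c_0$ on a set of measure at least $c_0$. So $\|1-\zeta\|_2\leq CL^{-1/2}+o(1)$. By Step 2,
$$\|\nabla(\zeta\arctan a_j)\|_1\leq CL^{-1/2}+o(1).$$
Apply the $L^1$ Poincar\'e inequality, and let first $i$ and then $L$ tend to infinity. We find that $R\to0$ in measure and that $\arctan a_j$ converges in measure to a constant. Since $a_j$ is bounded on $\{u\geq c_0\}$, the function $a_j$ itself converges in measure to a finite constant $\bar a_j$. Hence $\nabla(h-\sum\bar a_jf_j)\approx0$. This contradicts the linear independence of $f_1,\ldots,f_r,h$.
\end{proof}

\subsection{Brackets of Eigenfunctions}
In subsections 4.2--4.4 we assume that $m\geq3$ and $\dim E\geq2m-1$.

\begin{Prop}\label{sphere}
There is a tame symmetric endomorphism field $P$ with $\nabla P\approx0$ that is an orthogonal projection of rank $m$ outside a negligible set, and that has the following properties.
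\begin{itemize}
\item[(i)] There are orthogonal $f_0,\ldots,f_m\in E$ with $\|f_a\|_2^2=1/(m+1)$, $H_{f_a}\approx-f_aP$ and $P\nabla f_a\approx\nabla f_a$.
\item[(ii)] If $h\in E$ and $P\nabla h\approx0$, then $H_h\approx-h(1-P)$.
\end{itemize}
\end{Prop}
\begin{proof}
\emph{Step 1: brackets.} Call an $m$-form $\beta$ on $M$ \emph{admissible} if it is supported in the support of $\eta$ and lifts to $b_+\nu_++b_-\nu_-$, with $b_\pm$ tame and $\nabla b_\pm\approx0$. For $f_1,\ldots,f_m\in E$ put
$$u^\pm=b_\pm\nu_\pm(\nabla f_1,\ldots,\nabla f_m).$$
By \eqref{H}, $P^\mp\nabla u^\pm\approx0$. Lemma \ref{W} with $Y=\psi b_\pm\nu_\pm$ gives
\begin{equation}\label{ueq}
\int\langle\nabla u^\pm,\nabla\psi\rangle=m\int u^\pm\psi+o(1)
\end{equation}
for tame $\psi$ on $\hO$. The sum $u^++u^-=\beta(\nabla f_1,\ldots,\nabla f_m)$ is a function on $M$. By Lemma \ref{weak}, it converges in $W^{1,2}$ to some $f\in E$. We call $f$ the \emph{$\beta$-bracket} of $f_1,\ldots,f_m$. We claim that
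\begin{equation}\label{split}
\nabla u^\pm\approx P^\pm\nabla f,\qquad u^\pm\approx f^\pm.
\end{equation}
The first relation follows from $P^\mp\nabla u^\pm\approx0$. For the second, note that $\int|P^\pm\nabla f|^2$ equals each of the following up to $o(1)$:
\begin{itemize}
\item $m\int(u^\pm)^2$, by \eqref{ueq};
\item $m\int u^\pm f^\pm$, by integrating $\langle P^\pm\nabla f,\nabla u^\pm\rangle$ by parts;
\item $m\int(f^\pm)^2$, by Lemma \ref{W} with $Y=P^\pm df$.
\end{itemize}
This proves \eqref{split}. In particular, if $f=0$, then $u^\pm\to0$ in $W^{1,2}$.

The vector field dual to $\beta(\cdot,\nabla f_2,\ldots,\nabla f_m)$ has divergence $\approx0$, since Hessians are symmetric. Therefore
$$\Theta_\beta(f_0,\ldots,f_m)=\lim\int f_0\,\beta(\nabla f_1,\ldots,\nabla f_m)$$
is an alternating $(m+1)$-form on $E$. Its kernel is the orthogonal complement of the span of the $\beta$-brackets. So this span is zero or has dimension at least $m+1$.

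Let $E'$ be the span of all brackets of the two admissible forms $\eta\bo$ and $\eta{\ast\bo}$. Up to sign, the Hodge star interchanges the coefficients $c_+$ and $c_-$. If $h\in E$ is orthogonal to $E'$, then all these brackets with an entry $h$ vanish. Hence
\begin{equation}\label{central}
\eta\nu_\pm(\nabla h,\nabla f_2,\ldots,\nabla f_m)\to0\quad\text{in }W^{1,2}\qquad(f_a\in E).
\end{equation}
If $E'=0$, Lemma \ref{indep} gives $\dim E\leq2m-2$, contrary to our assumption. So $\dim E'\geq m+1$.

\emph{Step 2: distinguishing $T^+$ from $T^-$.} Choose a basis of $E'$ consisting of brackets. By linearity we obtain tame functions $u_f^\pm$ satisfying \eqref{split} for all $f\in E'$. Define bilinear forms on $E'$, depending on the point of $\hO$, by
$$q^\pm(f,h)=u_f^\pm u_h^\pm+\langle P^\pm\nabla f,\nabla h\rangle.$$
By \eqref{H} and \eqref{split}, $\nabla q^\pm\approx0$. The forms $q^\pm$ do not depend on the signs of $\nu_\pm$, and the swap interchanges them. Put $\Lambda=q^+-q^-$. Then $q^++q^-$ and $\Lambda\otimes\Lambda$ are defined on $\Omega$. By the Poincar\'e inequality they converge in $L^2$ to constants $q_0$ and $\Lambda_0\otimes\Lambda_0$. The form $q_0$ is positive definite, since $q_0(f,f)\geq m\|f\|_2^2$.

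Suppose that $\Lambda_0=0$. Outside a set of measure $o(1)$, the maps
$$E'\to\R\oplus T^\pm,\qquad f\mapsto(u_f^\pm,P^\pm\nabla f),$$
are then almost isometric for $q_0/2$. Hence $\dim E'=m+1$, and $f\mapsto P^\pm\nabla f$ maps $E'$ onto $T^\pm$ with a bounded right inverse. Now \eqref{central} shows that $\nabla h\approx0$ for every $h\perp E'$. So $\dim E=m+1<2m-1$, a contradiction. Thus $\Lambda_0\neq0$.

\emph{Step 3: the projection.} The tame function $\kappa=\langle\Lambda,\Lambda_0\rangle/|\Lambda_0|^2$ changes sign under the swap. It satisfies $\nabla\kappa\approx0$ and $|\kappa|\approx1$. Take a smooth $\theta$ that is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$, and put $\theta_\pm=\theta(\pm\kappa)$. Then
$$P=\eta(\theta_+P^++\theta_-P^-)$$
is defined on $M$, and $\nabla P\approx0$. By Lemma \ref{cacc}, it is a projection of rank $m$ outside a negligible set.

Let $\beta=b_+\nu_++b_-\nu_-$ be admissible with $\Theta_\beta\neq0$. The forms
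$$\beta'=\theta_+b_+\nu_++\theta_-b_-\nu_-,\qquad\beta''=\theta_-b_+\nu_++\theta_+b_-\nu_-$$
are admissible, and $\beta'+\beta''\approx\beta$. After replacing $\Lambda_0$ by $-\Lambda_0$ if necessary, we have $\Theta_{\beta'}\neq0$. For a $\beta'$-bracket $f$, the function $u^-$ vanishes on $\{\kappa\geq1/2\}$, and $u^+$ vanishes on $\{\kappa\leq-1/2\}$. By \eqref{H} and \eqref{split}, $H_f\approx-fP$ and $P\nabla f\approx\nabla f$. These brackets span a space of dimension at least $m+1$, which proves (i).

For (ii), Lemma \ref{W} with $Y=P\,dh$ gives $PH_h\approx0$. The assertion then follows from \eqref{H}.
\end{proof}

\subsection{Product Structure of the Limit}
\begin{Prop}\label{prod}
As a metric measure space, $Z=S^m\times X$ for an $\RCD(m-1,m)$ space $X$. The projection to $S^m$ is $F=(f_0,\ldots,f_m)$. Every $\psi\in\A$ that depends only on $X$ satisfies $P\nabla\psi\approx0$.
\end{Prop}
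\begin{proof}
By Proposition \ref{sphere}, the function $f_af_b+\langle\nabla f_a,\nabla f_b\rangle$ has gradient $\approx0$. Its mean tends to $\delta_{ab}$. So
\begin{equation}\label{gram}
f_af_b+\langle\nabla f_a,\nabla f_b\rangle\to\delta_{ab}\quad\text{in }W^{1,2}.
\end{equation}
The Gram matrix of the $m+1$ vectors $P\nabla f_a$ is singular outside a negligible set. Hence $|F|=1$ on $Z$, and $P\approx\sum df_a\otimes\nabla f_a$.

For $\xi\in\mathfrak{so}(m+1)$ put $K_\xi=\sum(\xi F)_a\nabla f_a$. Then $K_\xi F\approx\xi F$ and
$$\nabla K_\xi\approx\sum_{a,b}\xi_{ab}\,df_b\otimes\nabla f_a.$$
This tensor is skew-symmetric, and it follows that $[K_\xi,K_{\xi'}]\approx-K_{[\xi,\xi']}$. By Lemma \ref{killing}, $\mathrm{Spin}(m+1)$ acts on $Z$ by measure preserving isometries, and $F$ is equivariant. For $\phi\in\A$ we have, almost everywhere on $Z$,
\begin{equation}\label{Dxi}
D_{K_\xi}\phi=\sum_a(\xi F)_a\langle\nabla f_a,\nabla\phi\rangle.
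\end{equation}
By continuity, $|D_{K_\xi}\phi|\leq C|\xi F|$ everywhere. So if $\xi F(z)=0$, the flow of $\xi$ fixes $z$. The stabilizer of $F(z)$ is connected, and hence it fixes $z$. Let $X$ be the orbit space. Then $F$ and the quotient map give a homeomorphism $Z\to S^m\times X$. By invariance, $\mf$ is a product measure.

Let $\psi\in\A$ be invariant. By \eqref{Dxi} and $|F|=1$, we have $\langle\nabla f_a,\nabla\psi\rangle=0$ on $Z$ for all $a$. Thus $P\nabla\psi\approx0$. The chain rule and \eqref{gram} give, for every polynomial $Y$ on $S^m$,
$$\Delta(Y(F)\psi)=(\Delta_{S^m}Y)(F)\psi+Y(F)\Delta\psi.$$
So the products of spherical harmonics with invariant eigenfunctions form a complete eigenbasis. The heat kernel of $Z$ is therefore the product of those of $S^m$ and $X$. By (F3), $d^2=d_{S^m}^2+d_X^2$.

By (F5), $X$ is $\RCD(m-1,n)$. To lower the dimension, take invariant $\psi,\varphi\in\A$ with $\varphi>0$. Outside a negligible subset of $M$,
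$$|H_\psi|^2\geq\frac1m\left(\Delta\psi+\tr(PH_\psi)\right)^2\geq\frac1m(\Delta\psi)^2+\frac2m\Delta\psi\tr(PH_\psi).$$
Integration by parts and $P\nabla\psi\approx0$ give $\int\varphi\Delta\psi\tr(PH_\psi)\to0$. In the limit, the Bochner formula becomes
$$\int\Big(\varphi\langle\nabla\Delta\psi,\nabla\psi\rangle-\frac12|\nabla\psi|^2\Delta\varphi\Big)\geq\int\varphi\Big(\frac{(\Delta\psi)^2}{m}+(m-1)|\nabla\psi|^2\Big).$$
By density, this is the Bakry-\'Emery condition $\mathrm{BE}(m-1,m)$ on $X$. Hence $X$ is $\RCD(m-1,m)$ by \cite{EKS}.
\end{proof}

\subsection{Non-orientable Manifolds}
We now finish the proof of Main Theorem \ref{M2}, apart from optimality. We have $E=E_S\oplus E_X$, where $E_S$ is spanned by the $f_a$ and $E_X$ consists of functions on $X$. Put $l=\dim E_X\geq m-2$. If $l\geq m$, then $X=S^m$, because (F4) excludes the hemisphere in (F6). This is the case when $\lambda_{n+1}\to m$. With Proposition \ref{prod} and (F4), this proves both assertions for orientable manifolds.

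Suppose now that $M_i$ is the orientation cover of the given manifold, with deck involution $\tau_i$. We choose the eigenbases to consist of even and odd functions. The $\tau_i$ converge to an isometry $\tau$ of $Z$ with $\tau^2=\mathrm{id}$. The given manifolds converge to $Z/\tau$, and $\tau$ fixes a subspace of $E$ of dimension at least $2m-1$.

If $l\geq m$, then $\tau$ acts freely on $S^m\times S^m$ by Lemma \ref{free}. It must then preserve the factors and be antipodal on one of them. So its fixed space in $E$ has dimension at most $m+1$, which is impossible. Hence $l\leq m-1$. In particular, the second assertion of the theorem is proved.

By (F6), the eigenfunctions in $E$ map $Z$ onto $S^m\times\bar B^l$. An orthogonal map preserving this set preserves its points of least norm. So $\tau$ preserves $E_S$, and therefore $\tau=(A,\tau_X)$ with $A\in O(m+1)$. If $A=\mathrm{id}$, then $Z/\tau=S^m\times(X/\tau_X)$, and we are done by (F5). Otherwise, a dimension count shows that $l=m-1$, that $A$ is a reflection, and that $\tau$ is trivial on $E_X$. It remains to exclude this situation.

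\begin{Prop}
It is impossible that $l=m-1$, $f_0$ is odd, and $f_1,\ldots,f_m$ and all elements of $E_X$ are even.
\end{Prop}
\begin{proof}
Take an orthogonal basis $h_1,\ldots,h_{m-1}$ of $E_X$ with $\|h_j\|_2^2=1/(m+1)$. Put
$$U=(f_0,f_1,\ldots,f_{m-1},h_1,\ldots,h_{m-1})\colon\{f_m>0\}\to\R^{n-1}.$$
Let $L$ be the real line bundle of the double cover $M_i\to M_i/\tau_i$. For $y\in\{0\}\times\R^{n-2}$, the map $U-y$ is a section of $L\oplus\R^{n-2}$ over the manifold $\{f_m>0\}/\tau_i$. For a continuous section $s$ with compact zero set, let $e(s)\in H_c^{n-1}$ be the pull-back of the Thom class modulo $2$. Define
$$\ind s\in\mathbb{Z}_2$$
by evaluating $w_1(L)\smile e(s)$ on the fundamental class. If $s$ is transverse to zero, this is $w_1(L)$ evaluated on its zero curve. The index depends only on a neighborhood of the zero set. It is invariant under homotopies whose zeros stay in a compact set.

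Let $y_i\to0$ be any sequence in $\{0\}\times\R^{n-2}$. Increase the last coordinate of $y_i$ continuously to $2$. The zeros stay in $\{f_m\geq1/2\}$, because $|F|\to1$ uniformly. At the end there are no zeros. So for large $i$,
\begin{equation}\label{zero}
\ind(U-y_i)=0.
\end{equation}

We shall contradict this by finding the following situation, possibly after rescaling the metric and $U-y_i$ by a common factor:
\begin{itemize}
\item[$(\ast)$] The limit contains a smooth open set $W=B^{n-1}\times S^1$. The maps $U-y_i$ converge on $W$ to the first projection, and all their zeros accumulate on $\{0\}\times S^1$. The limit involution preserves $W$ and maps the circles isometrically to circles.
\end{itemize}
In this situation the involution reflects the first coordinate of $B^{n-1}$. By Lemma \ref{free} it is free on $W$, so it acts on the central circle by a half turn. The limit section over $W/\tau$ therefore has index $1$. Apply (F4) to $M_i/\tau_i$ and $W/\tau$. The resulting embeddings lift equivariantly to the double covers, and their images contain all the zeros. Under them, $U-y_i$ is uniformly close to the limit section. A linear homotopy gives $\ind(U-y_i)=1$, contradicting \eqref{zero}.

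By (F4)--(F6), $X=S^{m-2}\ast Y$, where $Y$ is a circle or a point. If $Y$ is a circle, then $(\ast)$ holds with $y_i=0$ and $W=\{|U|<1/2,\ f_m>0\}\subset Z$.

Suppose that $Y$ is a point. Then $U$ has a single zero $z$ in the limit. Let $Q$ be the vector of all the functions
$$f_af_b+\langle\nabla f_a,\nabla f_b\rangle-\delta_{ab},\quad h_jh_k+\langle\nabla h_j,\nabla h_k\rangle-\delta_{jk},\quad\langle\nabla f_a,\nabla h_j\rangle.$$
By Propositions \ref{sphere} and \ref{prod}, $Q\to0$ in $W^{1,2}$. Let $z_i\to z$ and fix $\epsilon>0$. We claim that for large $i$ there is $x\in\bar B_{2\epsilon}(z_i)$ with $f_0(x)=0$ and
\begin{equation}\label{good}
s\int_{B_s(x)}|\nabla Q|^2\leq\epsilon^2\,\mf(B_s(x))\qquad(0<s\leq1).
\end{equation}
If not, the Vitali lemma covers $\{f_0=0\}\cap\bar B_{2\epsilon}(z_i)$ by finitely many balls $B_{3s_j}(x_j)$ with
$$\sum_j\mf(B_{s_j}(x_j))/s_j\leq\epsilon^{-2}\|\nabla Q\|_2^2\to0.$$
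By doubling, there is a Lipschitz function $\zeta$ vanishing on these balls with $\|1-\zeta\|_1+\|\nabla\zeta\|_1\to0$. Then $\zeta\operatorname{sign}f_0$ is locally Lipschitz on $B_{2\epsilon}(z_i)$, and its gradient tends to $0$ in $L^1$. But $f_0$ takes each sign on a definite portion of $B_\epsilon(z_i)$. This contradicts the Poincar\'e inequality and proves the claim.

Summing the Poincar\'e inequality over dyadic balls, we deduce from \eqref{good} that the mean of $|Q|$ on $B_s(x)$ is at most $C\epsilon+C\|Q\|_1$ for all $s\leq1$. Letting $\epsilon\to0$ slowly, we obtain points $x_i\to z$ with $f_0(x_i)=0$ at which these means tend to $0$ uniformly in $s$.

Put $y_i=U(x_i)$, and let $r_i$ be the diameter of $U^{-1}(y_i)$. This set contains $x_i$ and $\tau_ix_i$, and it converges to $z$. So $0<r_i\to0$. Divide the distance and $U-y_i$ by $r_i$. The components of the rescaled map are uniformly Lipschitz, their Laplacians tend to $0$, and their gradients become orthonormal in mean on every ball about $x_i$ of fixed radius. By the almost splitting theorem \cite{CC2,Ch}, the pointed limit is $\R^{n-1}\times K$, and the maps converge to the first projection. The space $K$ is not a point, since the zero set has diameter $1$. By (F4) and (F5), $K$ is a line or a circle.

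Suppose that $K$ is a line. Use (F4) to embed into $M_i$ the disc $B^{n-1}\times\{t\}$, with $t$ at distance $10$ from the base point. The rescaled map is uniformly close to the identity on this disc, so it has a zero there by Brouwer's theorem. This contradicts the choice of $r_i$. So $K$ is a circle. Since $\tau_i$ moves $x_i$ by at most $r_i$, the involutions converge after rescaling, and $(\ast)$ holds.
\end{proof}

\subsection{Dimension Four}
\begin{proof}[Proof of Main Theorem \ref{M3}, apart from optimality]
Let $n=4$ and $\dim E\geq5$. For $f,h\in E$, Lemmas \ref{W} and \ref{weak} show that $\langle J\nabla f,\nabla h\rangle$ converges in $W^{1,2}$ to an element $\{f,h\}\in E$. The field $K_f=J\nabla f$ satisfies $\nabla K_f\approx JH_f$. So $\nabla^{\rm sym}K_f\approx0$, and
$$[K_f,K_h]\approx J(H_hJ\nabla f-H_fJ\nabla h)\approx K_{\{f,h\}}.$$
We have $\{f,h\}=D_{K_f}h$. By Lemma \ref{killing}, $E$ is a Lie algebra with an invariant inner product. By Lemma \ref{indep}, its rank is at most $2$. Since $\dim E\geq5$, it is one of
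$$\mathfrak{su}(2)\oplus\mathfrak{su}(2),\quad\mathfrak{su}(3),\quad\mathfrak{sp}(2),\quad\mathfrak{g}_2.$$
Its compact simply connected group $G$ acts on $Z$ by measure preserving isometries. The evaluation map $\Phi\colon Z\to E^\ast$ is equivariant.

The dimension of the coadjoint orbit through $\Phi(z)$ is the rank of the form $(f,h)\mapsto\{f,h\}(z)$. This rank is at most $4$, since the form is a limit of forms of rank at most $4$. This excludes $\mathfrak{sp}(2)$ and $\mathfrak{g}_2$, whose nonzero orbits have dimension at least $6$. For $\mathfrak{su}(3)$, any $\Phi(z)\neq0$ has orbit $\CP^2$. For $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, take nonzero $f$ and $h$ in the two summands. By Lemma \ref{indep}, $|\nabla f||\nabla h|>0$ on a subset of $Z$ of positive measure. A gradient vanishes almost everywhere on a level set, so $f(z)h(z)\neq0$ for some $z$. The orbit of $\Phi(z)$ is then $S^2\times S^2$.

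In either case $Gz$ is a closed manifold that fibers over a simply connected orbit $O$ of dimension $4$. Topological dimension is at most Hausdorff dimension. So by (F4), $Gz$ has dimension exactly $4$ and contains a point near which $Z$ is a topological $4$-manifold. By invariance of domain, $Gz$ is open in $Z$. Hence $Z=Gz$, and $\Phi\colon Z\to O$ is a homeomorphism. By (F5), the metric of $Z$ is an invariant Riemannian metric. It is therefore a multiple of the Fubini-Study metric, or a product of round metrics. The components of $\Phi$ have eigenvalue $2$, which forces $\Ric=g$.

Finally, suppose that the $M_i$ are orientation covers. By Lemma \ref{free}, the limit involution is free. Every isometry of $\CP^2$ has a fixed point. A free isometric involution of $S^2\times S^2$ is antipodal on one factor, so it fixes a subspace of $E$ of dimension at most $3<5$. Thus the given manifolds are orientable, and (F4) gives the diffeomorphism.
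\end{proof}

\subsection{Optimality of the Indices}
All examples below have a nonzero parallel $p$-form. In a product $S^m\times X$, every point is at distance at least $\pi$ from some other point. So a space of radius less than $\pi$ stays away from all such products.

\emph{The case $m\geq3$.} We use spheres of the kind considered in \cite{Au}. With $w$ as in \eqref{w}, let $\Sigma$ be the $m$-sphere with the metric
$$dr^2+\cos^2r\,g_{S^{m-2}}+w(r)^2d\theta^2,\qquad r\in[0,\pi/2].$$
Its curvature operator is diagonal, with entries $1$, $-w''/w$ and $(w'/w)\tan r$. By \eqref{w}, these are at least $1-2\epsilon$. Rescale so that $\Ric\geq(m-1)g$, and let $\epsilon\to0$ and $N^\epsilon\to\infty$. Then $\Sigma$ converges to the hemisphere $S^{m-1}_+$, with measure proportional to $\sin r$ times the volume. Testing with the coordinates of $S^{m-2}$ multiplied by $\cos r$, we get $\lambda_{m-1}(\Sigma)\to m$.

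For $p=m$, the product $\Sigma\times\Sigma$ has $\lambda_{n-2}\to m$, and its limit has radius $\pi/\sqrt2$. The product $S^m\times\Sigma$ has $\lambda_n\to m$, and it collapses. This proves the optimality in Main Theorem \ref{M2}.

For $p<m$, the product of $\Sigma$ with a shrinking round $p$-sphere shows that $n-p-1$ eigenvalues do not suffice. For $3\leq p<m$, divide $S^m\times Y$ by a reflection of $S^m$ combined with a free orientation preserving involution of $Y$. For odd $p$ take $Y=S^p$, as in \cite[Proposition 3.3]{Ai1}. For even $p$ take $Y=S^2\times S^{p-2}$, with the antipodal map on both factors. Shrinking $Y$ gives $\lambda_{n-p}=m$ and the limit $S^m_+$. This justifies the first two rows of the table.

\emph{The case $n=4$.} We use the Calabi ansatz. Let $\theta$ be the connection form of the Hopf fibration $S^3\to S^2$ whose differential is the area form of $S^2$. Consider
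$$\varphi(x)^{-1}dx^2+\varphi(x)\theta^2+x\,g_{S^2},\qquad\psi=\frac{(x\varphi)'}{2x}.$$
This metric is K\"ahler, and its Ricci eigenvalues are $-\psi'$ and $(1-\psi)/x$. It closes up smoothly on $\CP^2\#\overline{\CP^2}$ if $\psi=1/2$ and $\psi=-1/2$ at two consecutive positive zeros of $\varphi$.

Start with $\psi=1-x$ and $\varphi(1/2)=0$, so that $x\varphi=x^2-\frac23x^3-\frac16$. The metric is Einstein and is smooth at $x=1/2$. The next zero is $x_1=(1+\sqrt3)/2$, where $-1/2<\psi<0$. For $x_2<x_1$ near $x_1$, replace $\psi$ by $1-x-c\chi(x)$. Here $c\geq0$, and $\chi$ is smooth, nondecreasing, and positive exactly for $x>x_2$. The second zero of $\varphi$ then lies in $(x_2,x_1]$. The value of $\psi$ there is continuous in $c$ and tends to $-\infty$ as $c\to\infty$. Choose $c$ so that this value is $-1/2$. We obtain a smooth K\"ahler metric with $\Ric\geq g$.

For the coordinates $\xi_1,\xi_2,\xi_3$ of $S^2$ we have
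$$\Delta(x-1)=-2\psi,\qquad\Delta(x\xi_j)=2(1-\psi)\xi_j.$$
So $x-1$ and $x\xi_j$ satisfy $\Delta f=2f$ up to a bounded error supported in $\{x>x_2\}$. As $x_2\to x_1$, we get $\lambda_4\to2$. The metrics converge to the conical Einstein metric, which is homeomorphic to $\CP^2\#\overline{\CP^2}$. This space is not homeomorphic to $\CP^2$. It is not homeomorphic to any $S^2\times X$ either, since the K\"unneth formula would make its intersection form even. The class of products $S^2\times X$ is closed under Gromov-Hausdorff limits. This proves the optimality in Main Theorem \ref{M3}.

\end{document}
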